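\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defin}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{hyp}[thm]{Hypothesis}

\newcommand{\K}{\mathbf{K}}
\newcommand{\Kh}{\widehat{\mathbf{K}}}
\newcommand{\mon}{\mathfrak{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Lin}{\mathbf{Lin}}
\newcommand{\LS}{\operatorname{LS}}
\newcommand{\EM}{\operatorname{EM}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\gtp}{\operatorname{gtp}}
\newcommand{\rest}{\mathord{\upharpoonright}}
\newcommand{\seq}[1]{\langle #1 \rangle}

\title[Saturation above the solvability cardinal]{Saturation above the solvability cardinal in abstract elementary classes with amalgamation}
\author{Claude}
\date{Autonomous unpublished manuscript}

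\begin{document}

\begin{abstract}
  For an abstract elementary class (AEC) $\K$, write $h(\kappa) := \beth_{(2^\kappa)^+}$, $H_1 := h(\LS(\K))$, and $H^\ast := \sup_{n<\omega} h(\LS(\K)^{+n})$. We prove in ZFC:

  \begin{thm}\label{main-abstract}
    Let $\K$ be an AEC with amalgamation and no maximal models that is categorical, or only solvable, in some $\lambda \ge H^\ast$. Then one Ehrenfeucht--Mostowski blueprint generates Galois-saturated models in \emph{every} cardinal $\mu > \LS(\K)$. Moreover $\K$ is solvable and stable in every such $\mu$, and $\K$ is weakly tame.
  \end{thm}

  Vasey had obtained saturation and solvability for $\mu \le \lambda$. Together with the recent eventual categoricity theorem of OpenAI, which provides no numerical threshold, our result gives an explicit threshold for classes with amalgamation:

  \begin{cor}\label{categ-abstract}
    An AEC with amalgamation that is categorical in some $\lambda \ge H^\ast$ is categorical in every $\mu \ge \beth_{H_1}$.
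  \end{cor}
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Motivation}
Let $\K$ be an AEC with amalgamation and no maximal models, categorical in $\lambda > \LS(\K)$. Answering a question of Baldwin and Shelah, Vasey \cite{vas-sat} proved that the model of cardinality $\lambda$ is saturated. He deduced that a single Ehrenfeucht--Mostowski (EM) blueprint generates saturated models throughout the interval $(\LS(\K), \lambda]$.

These results stop at $\lambda$, and for small $\lambda$ they have to. The Hart--Shelah examples \cite{hs, bk} have amalgamation and are categorical in a given $\aleph_k$, but are unstable there. We show that the upper bound disappears once $\lambda \ge H^\ast$ (Theorem \ref{main-abstract}, proven as Theorem \ref{sat-thm} and Corollaries \ref{solv-cor} and \ref{structure-cor}). In particular $\K$ is then stable in the categoricity cardinal itself. No tameness, cardinal arithmetic, or large cardinals are assumed.

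We always have $H_1 \le H^\ast < \beth_{H_1}$. If $2^{\LS(\K)} = 2^{\LS(\K)^{+n}}$ for all $n<\omega$, then $H^\ast$ is exactly the Hanf number $H_1$.

\subsection{Earlier work}
Shelah \cite{sh394} transferred categoricity downward from a large successor in AECs with amalgamation. Grossberg and VanDieren \cite{gv} transferred it upward from a successor when the class is also tame, and conjectured that tameness follows from categoricity. Shelah and Vasey \cite{shva} proved eventual categoricity from strongly compact cardinals, and also from amalgamation together with the weak generalized continuum hypothesis (WGCH). Under WGCH, Vasey \cite{vas-spec} then determined the possible categoricity spectra of AECs with amalgamation and arbitrarily large models: categoricity in some $\lambda \ge \LS(\K)^{+\omega}$ gives categoricity in all $\mu \ge \min(\lambda, H_1)$. These bounds are better than ours, so for categorical classes our contribution is the removal of WGCH.

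In ZFC, a recent preprint of OpenAI \cite{oai} proves that an AEC categorical in unboundedly many cardinals is categorical on a tail. A uniform threshold follows by the axiom of replacement, but no bound on it is given. A companion paper \cite{oai-ch} shows under CH that $H_1$ is not a threshold for arbitrary AECs. Esp\'indola \cite{esp} had earlier announced explicit thresholds for arbitrary AECs; we do not use that work. Our theorem starts from one cardinal of explicit size, and needs only solvability there.

\subsection{Description of the proof}
As in Shelah's theory of excellence \cite{sh87b}, we assemble large models from independent systems of small ones. The difficulty is the uniqueness of independent amalgams. In \cite{shva} this comes from the weak diamond, which ZFC supplies only at scattered cardinals. The gaps are filled there either by WGCH or by complete ultrapowers.

We obtain a substitute for ultrapowers by changing the objects. A \emph{natural model} is a functor $G$ from linear orders to $\K$ that preserves directed colimits. By Morley's method, natural models form an AEC with amalgamation. Precomposing $G$ with a functor that enlarges linear orders gives an extension of $G$, which we call a \emph{shift}. Shifts act on maps as well as on models, so uniqueness of free extensions becomes formal (Lemma \ref{retract-lem}).

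The main step is Theorem \ref{cont-thm}: on the boundary of an $n$-dimensional cube of EM models, an increasing union of elementary maps is elementary. Passing from $n$ to $n+1$ costs one cardinal successor, and this accounts for the value of $H^\ast$. From there we build isolated models over boundaries, then independent systems of any size. This gives tameness for natural models, and evaluating at the empty order brings us back to $\K$.

Several ingredients are borrowed. The functorial view of EM models is from \cite{mp}; see also \cite{boney}. Shifts correspond to one of Shelah's orderings of blueprints \cite[Part II]{sh394}. Iterating a discontinuity along a long chain goes back to the construction principle of Eklof and Mekler \cite{em}. Lemma \ref{run-lem}(2) adapts Shelah's proof that saturated models are model-homogeneous, and Corollary \ref{isol-cor} adapts the domination argument of \cite[Proposition 4.22]{ms}. Finite supports, isolation by pressing down, and finite systems also appear in \cite{oai}, at selected strong limit cardinals of countable cofinality.

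\subsection{Solvability}
Shelah proposed solvability as a definition of superstability for AECs, and asked whether it satisfies an analog of the categoricity conjecture \cite[Question N.4.4]{shbook}. For classes with amalgamation and no maximal models, \cite{vas-sat} proves the downward half, and proves an upward transfer assuming tameness. Corollary \ref{solv-cor} gives both halves without tameness.

\subsection{Other applications}
We deduce that an AEC with amalgamation categorical in some $\lambda \ge H^\ast$ is categorical in an explicit proper class of cardinals (Corollary \ref{class-cor}). This is the hypothesis of \cite{oai}, and Corollary \ref{categ-abstract} follows (see Corollary \ref{categ-cor}). Thus the threshold $\beth_{H_1}$, known for universal classes \cite{vas-univ}, works for all AECs with amalgamation. We do not know whether $H^\ast$ and $\beth_{H_1}$ can be lowered to $H_1$ in ZFC.

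\subsection{Notes}
We assume the basics of AECs as in \cite{baldwin}. The results quoted from \cite{vas-sat} are collected in Fact \ref{vasey-fact}. The preprint \cite{oai} is used only in Corollary \ref{categ-cor}, as a black box.

\section{Extracting natural embeddings}

Types and saturation are always in the Galois sense. An AEC $\K$ is \emph{solvable in $\mu$} if there is an EM blueprint $\Phi$ for $\K$, in a vocabulary of size at most $\LS(\K)$, such that $\EM_{\tau(\K)}(I,\Phi)$ is superlimit for each linear order $I$ of size $\mu$. Here a model of size $\mu$ is \emph{superlimit} if it is universal in $\K_\mu$, has a proper extension, and its isomorphism class is closed under unions of increasing continuous chains of length less than $\mu^+$. For \emph{semisolvability}, only universality is required. When there are arbitrarily large models, categoricity in $\mu$ implies solvability in $\mu$.

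\begin{fact}[{\cite[Theorem 3.4 and Corollary 5.7]{vas-sat}}]\label{vasey-fact}
  Let $\K$ have amalgamation and no maximal models, and be semisolvable in $\lambda > \LS(\K)$.
  \begin{enumerate}
  \item If $\LS(\K) \le \mu < \lambda$, then $\K$ is stable in $\mu$, and indeed $\mu$-superstable with $\mu$-symmetry. If also $\mu > \LS(\K)$, unions of increasing chains of $\mu$-saturated models are $\mu$-saturated.
  \item If $\nu \ge \LS(\K)$ and $2^\nu < \lambda$, there is no sequence $\seq{\bar a_i : i < (2^\nu)^+}$ of $\nu$-tuples with $\gtp(\bar a_i \bar a_j) \ne \gtp(\bar a_l \bar a_k)$ for all $i<j$ and $k<l$.
  \item If $\K$ is solvable in $\lambda$, there is a blueprint $\Phi$ of size at most $\LS(\K)$ such that $\EM_{\tau(\K)}(I,\Phi)$ is saturated whenever $\LS(\K) < |I| \le \lambda$.
  \item If $\K$ is solvable in $\lambda \ge H_1$, then for some $\chi < H_1$ it is $(\chi,<\lambda)$-weakly tame: types over saturated models of size less than $\lambda$ are determined by their restrictions to submodels of size at most $\chi$.
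  \end{enumerate}
\end{fact}

We use Morley's method in the following form; see \cite{morley} and \cite[Section VII.5]{shfo}.

\begin{fact}\label{morley-fact}
  Let $\tau$ be a vocabulary of size at most $\kappa$. For unboundedly many cardinals $\nu < h(\kappa)$, let a $\tau$-structure $\mathfrak{A}_\nu$ and a sequence of $\nu$ distinct elements of it be given. Then there is an EM blueprint in the vocabulary $\tau$ such that, for each $n<\omega$, its quantifier-free $n$-type is realized by an increasing tuple from one of these sequences.
\end{fact}

\begin{hyp}\label{hyp}
  Until the end of Section \ref{system-sec}, $\K$ is an AEC with amalgamation and no maximal models, solvable in some $\lambda \ge H^\ast$. We set $\theta := \LS(\K)$.
\end{hyp}

Then $\K$ has joint embedding. We discard its models of size less than $\theta$. An object is \emph{small} if its size is less than $\theta^{+\omega}$. Note that $\theta^{+\omega} < H_1$, that $H^\ast$ is a strong limit, and that $h(\kappa) \le H^\ast$ for small $\kappa$.

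In an AEC with amalgamation and joint embedding, a map $f$ from a subset of a model $G$ into a model $G'$ is \emph{elementary} if there are embeddings $e, e'$ of $G, G'$ into a common model with $e' \circ f \subseteq e$. This does not change when $G$ or $G'$ is enlarged. When we call a union of maps elementary, we assert in particular that it is a function.

We use two standard results \cite[II.1.14, II.1.16]{shbook}. Saturated models are model-homogeneous. Also, if $\seq{M_i : i \le \kappa}$ is an increasing continuous chain of models of size $\kappa$ and each $M_{i+1}$ realizes all types over $M_i$, then $M_\kappa$ is universal over $M_0$.

Let $\Lin$ be the category of linear orders and order embeddings. We write $W^\ast$ for the reverse of $W$, and $I \times W$ for the result of replacing each point of $I$ by a copy of $W$.

\begin{defin}
  A \emph{natural model} is a functor $G : \Lin \to \K$ preserving directed colimits. We identify it with the many-sorted structure consisting of the models $G(n)$, $n < \omega$, and the \emph{transition maps} $G(\iota)$, for $\iota : m \to n$ increasing. We write $G \le G'$ if $G$ is a substructure of $G'$ and $G(n) \le_{\K} G'(n)$ for all $n$. The resulting class is denoted by $\Kh$.
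\end{defin}

Any functor from the finite orders to $\K$ extends to $\Lin$ by directed colimits. Checking the axioms sort by sort, $\Kh$ is an AEC with $\LS(\Kh) = \theta$. Its embeddings are the natural transformations. Fix $\Phi$ as in Fact \ref{vasey-fact}(3) and put
\[ F(W) := \EM_{\tau(\K)}(\theta + W, \Phi). \]
This is a natural model of size $\theta$.

An elementary map extends uniquely to the closure of its domain under the transition maps. We therefore tacitly close all subsets of natural models. A subset $A \subseteq G$ is then a functor, with $A(W) \subseteq G(W)$. A map $f : A \to G'$ commuting with the transition maps has components $f_W : A(W) \to G'(W)$.

\begin{lem}\label{ap-lem}
  Let $G, G' \in \Kh$ have size at most $\kappa$, let $A \subseteq G$, and let $f : A \to G'$ commute with the transition maps. If $f_\nu$ is elementary in $\K$ for all cardinals $\nu < h(\kappa)$, then $f$ is elementary in $\Kh$. Consequently, $\Kh$ has amalgamation, joint embedding, and no maximal models.
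\end{lem}
\begin{proof}
  For each $\nu$, take $e_\nu : G(\nu) \to N_\nu$ and $e'_\nu : G'(\nu) \to N_\nu$ witnessing that $f_\nu$ is elementary. By Shelah's presentation theorem, expand $N_\nu$ by $\theta$ functions and constants so that every substructure of the expansion is a $\K$-submodel. Add the order $\nu$ as a second sort. For each $g \in G(m)$, add an $m$-ary function sending an increasing tuple $\iota : m \to \nu$ to $e_\nu(G(\iota)(g))$. Do the same for $G'$.

  Apply Fact \ref{morley-fact} to the sequences enumerating the second sorts. Let $N(n)$ be the first sort of the structure generated by $n$ indiscernibles. This structure is isomorphic to a substructure of one of our expansions. By coherence, $N$ is therefore a natural model, and the added functions define embeddings $e : G \to N$ and $e' : G' \to N$ with $e' \circ f \subseteq e$.

  Taking $A$ to be a submodel gives amalgamation, and taking $A = \emptyset$ gives joint embedding. The constant functors are arbitrarily large, so no model is maximal.
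\end{proof}

\begin{defin}
  An \emph{order functor} is a functor $S : \Lin \to \Lin$ preserving directed colimits. Its size is $\sum_n |S(n)|$. A \emph{shift} is an order functor together with a natural inclusion $W \subseteq S(W)$. A shift is \emph{bounded} if, whenever $W$ is an initial segment of $W'$, every point of $W' \setminus W$ lies above $S(W)$ in $S(W')$.

  For $A \subseteq G \in \Kh$ and $f$ as above, put $G^S := G \circ S$, $A^S := A \circ S$, and $(f^S)_W := f_{S(W)}$.
\end{defin}

We have $G \le G^S$, and $f^S$ extends $f$. Shifting the witnessing embeddings shows that \emph{if $f$ is elementary, then so is $f^S$}. The composite $S \circ T$ of two shifts contains both of them, and $(G^S)^T = G^{S \circ T}$. Bounded shifts are closed under composition and under unions of chains.

\begin{lem}\label{extract-lem}
  Let $\kappa \ge \theta$ be small. Let $Z : \Lin \times \Lin \to \K$ preserve directed colimits, with $\|Z(m,n)\| \le \kappa$ for $m,n<\omega$. Assume that $Z(\nu,\nu^+)$ is saturated of size $\nu^+$ whenever $\theta^{+\omega} \le \nu < H^\ast$. Let $P := Z(-,\emptyset)$ and let $G \ge P$ have size at most $\kappa$.

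  Then there are a bounded shift $S$ and an order functor $J$, both of size at most $\kappa$, such that $G^S$ embeds over $P^S$ into the natural model $W \mapsto Z(S(W), J(W))$.
\end{lem}
\begin{proof}
  Let $\nu \in (\theta^{+\omega}, h(\kappa))$ be regular. By saturation, pick $e_\nu : G(\nu) \to Z(\nu,\nu^+)$ fixing $P(\nu)$. For $g \in G(m)$ and increasing $\iota : m \to \nu$, choose finite $v \subseteq \nu$ and $w \subseteq \nu^+$ with $e_\nu(G(\iota)(g)) \in Z(v,w)$.

  Let $\mathfrak{A}_\nu$ have the orders $\nu$ and $\nu^+$ as its two sorts. For each $g$, give it functions of $\iota$ listing $v$ and $w$. Give it also predicates of $\iota$ recording $|v|$, $|w|$, and the element of $Z(|v|,|w|)$ that corresponds to $e_\nu(G(\iota)(g))$. Unused function values are set to $0$. The vocabulary has size at most $\kappa$. If $(V,V')$ is a substructure of $\mathfrak{A}_\nu$, then $e_\nu$ restricts to an embedding $G(V) \to Z(V,V')$ over $P(V)$, and this embedding can be read off from the substructure.

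  Apply Fact \ref{morley-fact}, taking as the sequence in $\mathfrak{A}_\nu$ the club of ordinals below $\nu$ closed under all the functions into the first sort. Let $S(W)$ and $J(W)$ be the two sorts of the structure generated by indiscernibles $W$. The choice of the club makes $S$ bounded. For finite $W$, this structure is isomorphic to a substructure of some $\mathfrak{A}_\nu$. It therefore describes an embedding $G(S(W)) \to Z(S(W),J(W))$ over $P(S(W))$. The description is quantifier-free, so these embeddings are natural in $W$.
\end{proof}

\begin{defin}
  A natural model $P$ is \emph{ample} if it is small and $P(W)$ is saturated of size $|W|$ whenever $\theta^{+\omega} \le |W| < H^\ast$.
\end{defin}

If $O$ is a small order functor containing a copy of the identity functor, then $F \circ O$ is ample. By Fact \ref{vasey-fact}(1), a small union of a chain of ample models is ample.

Up to isomorphism there are only countably many finitely generated order functors, and only countably many finitely generated shifts. Indeed, if the generators lie in sorts at most $m$, then any two elements are compared inside a sort at most $2m$, and those sorts are finite. Compose all the finitely generated shifts in turn and take the union. This gives a countable shift $T_\ast$ containing each of them.

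\begin{cor}\label{ample-cor}
  Let $P$ be ample. Every small extension of $P$ embeds over $P$ into $P^T$ for some small shift $T$. Moreover, $P^{T_\ast}$ realizes all types over $P$.
\end{cor}
\begin{proof}
  Apply Lemma \ref{extract-lem} to $Z(W,W') := P(W+W')$, and take $T := S+J$. Any one element of $P^T$ lies in $P^{T'}$ for a finitely generated shift $T' \subseteq T$, and $P^{T'}$ embeds into $P^{T_\ast}$ over $P$.
\end{proof}

\section{Shifts and failure of the order property}

From here until Theorem \ref{sat-thm}, ``model'' means natural model, and types are computed in $\Kh$. We fix a monster model $\mon$ for $\Kh$.

The next lemma is a version of the fact that invariant types commute in a stable theory.

\begin{lem}[Symmetry]\label{sym-lem}
  Let $P \le D$ be small, let $S$ and $T$ be small shifts, and let $g : D \to P^T$ be an embedding over $P$. Then $g \cup \id_{P^S}$ is an elementary map from $D^S$ to $(P^S)^T$.
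\end{lem}
\begin{proof}
  Define a continuous chain by $G_0 := P$ and $G_{i+1} := (G_i^T)^S$. Let $D_i$ be the image of $D$ under $g$ followed by the inclusion $P^T \le G_i^T$. Let $B_i$ be the image of the inclusion $P^S \le (G_i^T)^S$.

  If $i \le j$, apply $S$ to the embedding $D \cong D_i \le G_j^T$. This shows that $(D_i,B_j)$ has the type of $(D,P^S)$ in $D^S$. If $j<i$, apply $T$ to the embedding $P^S \cong B_j \le G_i$. This shows that $(D_i,B_j)$ has the type of $(g[D],P^S)$ in $(P^S)^T$.

  Suppose these two types differ. By Lemma \ref{ap-lem}, their evaluations at some $\nu < H^\ast$ differ in $\K$, and we may take $\nu \ge \theta^{+\omega}$. The tuples $D_i(\nu)B_i(\nu)$, for $i < (2^\nu)^+$, then contradict Fact \ref{vasey-fact}(2).
\end{proof}

\begin{lem}[Generic extension]\label{gen-lem}
  Let $P \le D$ be small, with $P$ ample. Let $G \le \mon$ have any size, and let $k : P \to G$ be an embedding. Then $k$ extends to an embedding $k^\ast : D \to \mon$ with the following property. If $S$ is a small shift, $P \subseteq C \subseteq P^S$, and $\varphi : C \to G$ is an elementary extension of $k$, then $k^\ast \cup \varphi$ is elementary from $D^S$ to $\mon$.
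\end{lem}
\begin{proof}
  Take $g : D \to P^T$ from Corollary \ref{ample-cor}. Embed $G^T$ into $\mon$ over $G$, and let $k^\ast := k^T \circ g$. The elementary map $\varphi^T$ extends both $\varphi$ and $k^T$. Hence $k^\ast \cup \varphi = \varphi^T \circ (g \cup \id_C)$, which is elementary by Lemma \ref{sym-lem}.
\end{proof}

We now construct EM models for $\Kh$. For linear orders $I \subseteq I'$, a \emph{retraction} is a weakly increasing map $I' \to I$ that is the identity on $I$.

\begin{thm}\label{E-thm}
  There is an order functor $\Lambda$ of size at most $\theta$, with $\Lambda(\emptyset) \ne \emptyset$, such that the models $E(I)$ given by $E(I)(W) := F(I \times \Lambda(W))$ satisfy:
  \begin{enumerate}
  \item If $\rho : I' \to I$ is a retraction, there are a shift $S$ of size at most $|I'| + \theta$ and an embedding $\iota : E(I') \to E(I)^S$ over $E(I)$ such that $\iota[E(U)] \subseteq E(\rho[U])^S$ for every $U \subseteq I'$.
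  \item If $I$ is small and nonempty, then $E(I)$ is ample. If $x$ is a new point, in any position, then $E(I \cup \{x\})$ realizes all types over $E(I)$.
  \end{enumerate}
\end{thm}
\begin{proof}
  Let $O$ be the ordered sum of one copy of each finitely generated order functor. Let $\seq{(a_k,b_k) : k<\omega}$ list every pair of natural numbers infinitely often. Put $\Lambda_0(W) := W^\ast + O(W) + W$. Given $\Lambda_k$, let $E_k(I)(W) := F(I \times \Lambda_k(W))$, and apply Lemma \ref{extract-lem} to
  \[ Z(W,W') := F(a_k \times \Lambda_k(W) + W' + b_k \times \Lambda_k(W)), \qquad G := E_k(a_k+b_k)^{T_\ast}. \]
  We obtain $S_k$ and $J_k$ of size at most $\theta$, and we put $\Lambda_{k+1} := \Lambda_k \circ S_k$. Finally let $\Lambda := \bigcup_k \Lambda_k$. Thus
  \[ \Lambda(W) = R(W)^\ast + O(R(W)) + R(W), \]
  where $R := \bigcup_k S_0 \circ \dots \circ S_k$ is a bounded shift. Every finitely generated order functor embeds into $\Lambda$. In particular $\Lambda(\emptyset) \ne \emptyset$, and $E(I)$ is ample for small nonempty $I$.

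  For (1), let $L(W) := I' \times \Lambda(W)$ and $S(W) := W + L(W) + L(W)^\ast$. Since $R$ is bounded, the last summand of $\Lambda(S(W))$ contains a natural copy of $L(W)$ above $\Lambda(W)$. Likewise the first summand contains one below $\Lambda(W)$. Define an embedding $I' \times \Lambda(W) \to I \times \Lambda(S(W))$ as follows. If $y \in I$, fix $(y,z)$. Otherwise send $(y,z)$ to $(\rho(y),z')$, where $z'$ is the lower copy of $(y,z)$ if $y<\rho(y)$ and the upper copy if $y>\rho(y)$. Applying $F$ gives $\iota$.

  For (2), suppose first that $I$ is finite, with $a$ points below $x$ and $b$ points above it. By Corollary \ref{ample-cor}, a given type over $E(I)$ is realized by some $c \in E(I)^{T_\ast}$. Choose $k$ with $(a_k,b_k) = (a,b)$ and $c \in D := P^{T_\ast}$, where $P := E_k(I)$. Let $S' := \bigcup_{l>k} S_{k+1} \circ \dots \circ S_l$ and $S := S_k \circ S'$, so that $E(I) = P^S$.

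  By Lemma \ref{sym-lem} with $g = \id$, the type of $c$ over $E(I)$ is the same in $D^S$ as in $E(I)^{T_\ast}$. Shift the embedding found at stage $k$ by $S'$. This embeds $D^S$ over $E(I)$ into $F \circ (a \times \Lambda + J_k \circ S' + b \times \Lambda)$. The image of $c$ involves only a finitely generated part of $J_k \circ S'$, and that part embeds into $\Lambda$. So the type is realized in $E(I \cup \{x\})$.

  Now let $I$ be small and nonempty, and again let $c \in E(I)^{T_\ast}$. Choose a finite nonempty $u \subseteq I$ with $c \in D := P^{T_\ast}$, where $P := E(u)$. Enlarge $u$ to meet each side of $x$ that $I$ meets. There is then a retraction of $I \cup \{x\}$ onto $u \cup \{x\}$ mapping $I$ into $u$. Let $S$ and $\iota$ be given by (1), and let $c' \in E(u \cup \{x\})$ realize the type of $c$ over $P$.

  By shifting, the type of $c'$ over $P^S$ in $E(u \cup \{x\})^S$ is that of $c$ in $D^S$. By Lemma \ref{sym-lem}, it is also that of $c$ in $(P^S)^{T_\ast}$. Restrict these types to $\iota[E(I)] \subseteq P^S$. Since $\iota$ fixes $c'$ and $(\iota \rest E(I))^{T_\ast}$ fixes $c$, the elements $c$ and $c'$ have the same type over $E(I)$.
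\end{proof}

The assignment $I \mapsto E(I)$ preserves directed unions, and $E(I)$ has size $|I|+\theta$. Adding points one at a time, we obtain:

\begin{cor}\label{univ-cor}
  Let $\kappa \ge \theta$ be small. If $I \subseteq I'$ and $|I'| = |I' \setminus I| = \kappa$, then every extension of $E(I)$ of size at most $\kappa$ embeds into $E(I')$ over $E(I)$. In particular, each model of size $\kappa$ has an ample extension of size $\kappa$, and $\Kh$ is stable in $\kappa$. \qed
\end{cor}

\section{Continuity and isolation}

Let $X$ be a small linear order with distinguished subsets $Y_0,\dots,Y_{n-1}$, where $n \ge 1$. The \emph{boundary} of $U \subseteq X$ is the set
\[ \partial U := \bigcup_{i<n} E(U \cap Y_i). \]
We call $U$ a \emph{retract} of $X$ if some retraction $X \to U$ maps each $Y_i$ into itself.

\begin{lem}\label{retract-lem}
  Let $U$ be a retract of $X$ and let $J$ be a linear order. If $g$ is an elementary partial map of $E(U+J)$ into itself that extends $\id_{\partial U}$, then $g \cup \id_{\partial X}$ is elementary in $E(X+J)$.
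\end{lem}
\begin{proof}
  Theorem \ref{E-thm}(1) gives $\iota : E(X+J) \to E(U+J)^S$ over $E(U+J)$ with $\iota[\partial X] \subseteq (\partial U)^S$. The elementary map $g^S$ extends $g$ and fixes $(\partial U)^S$ pointwise. Pull it back along $\iota$.
\end{proof}

\begin{defin}
  Let $f : \partial X \to \mon$ be elementary, let $U \subseteq X$, and let $Q \subseteq \mon$ be small. A \emph{chart of $Q$ over $U$} is a map $e : Q \to E(U+J)$, for some small order $J$, such that $e \cup (f \rest \partial U)^{-1}$ is elementary. We say that $Q$ is \emph{free over $U$} if $e \cup f^{-1}$ is elementary for some such chart.
\end{defin}

\begin{lem}\label{chart-lem} \
  \begin{enumerate}
  \item Let $\kappa \ge \theta$ be small. If $Q \subseteq Q'$ and $|U|,|J|,|Q'| \le \kappa$, then a chart $Q \to E(U+J)$ extends to a chart $Q' \to E(U+J+\kappa)$.
  \item If $U$ is a retract of $X$ and $e, e'$ are charts of $Q$ over $U$, then $(e' \circ e^{-1}) \cup \id_{\partial X}$ is elementary. So if $Q$ is free over $U$, every chart witnesses this.
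  \item Suppose that $U \cup u$ is a retract of $X$ for each finite $u \subseteq X$, and that $Q$ is free over $U$. Let $c \in \mon$, and let $e$ be a chart of $Q \cup \{c\}$ over $U$ that is also a chart over each $U \cup u$. Then $e \cup f^{-1}$ is elementary.
  \end{enumerate}
\end{lem}
\begin{proof}
  Part (1) follows from Corollary \ref{univ-cor}. For (2), enlarge $J$ to serve for both charts and apply Lemma \ref{retract-lem}.

  For (3), take a chart witnessing that $Q$ is free. It is a chart over $X$, so by (1) it extends to a chart of $Q \cup \{c\}$ over $X$. The image of $c$ involves only a finite subset $u$ of $X$. Hence $Q \cup \{c\}$ is free over $U \cup u$, and (2) applies to $e$.
\end{proof}

\begin{defin}
  A \emph{pattern of length $n \ge 1$} is a nonempty finite linear order $\Pi$ with subsets $Y_0,\dots,Y_{n-1}$, such that each point $p \notin \bigcap_i Y_i$ has an immediate predecessor $p^-$ and an immediate successor $p^+$, both in $\bigcap_i Y_i$.

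  For $Y \subseteq \Pi$ and an ordinal $\alpha$, let $Y[\alpha] := Y \times (\alpha \cup \{\infty\})$, where $\infty$ lies above all ordinals. Boundaries in $\Pi[\alpha]$ are taken with respect to the sets $Y_i[\alpha]$.
\end{defin}

Every subset of $\Pi[\alpha]$ containing $\Pi \times \{\infty\}$ is a retract, as one sees by rounding up.

Fix a pattern $\Pi$, a small $\kappa \ge \theta$, and a strictly increasing continuous sequence $\seq{\gamma_\alpha : \alpha<\kappa^+}$ of ordinals below $\kappa^+$. Put $X_\alpha := \Pi[\gamma_\alpha]$ and $X := \Pi[\kappa^+]$. A \emph{run} is an increasing continuous sequence $\seq{(f_\alpha,N_\alpha) : \alpha<\kappa^+}$ in which $N_\alpha \le \mon$ has size $\kappa$ and $f_\alpha : \partial X_\alpha \to N_\alpha$ is elementary.

A \emph{step at $\beta$} is an elementary extension $f' : \partial X_{\beta+1} \to \mon$ of $f_\beta$. It is \emph{free} if $N_\beta$ is free over $X_\beta$ with respect to $f'$. Free steps exist: take a chart $e : N_\beta \to E(X_\beta+J)$, extend $e^{-1}$ to an embedding of $E(X_{\beta+1}+J)$ into $\mon$, and restrict it to $\partial X_{\beta+1}$.

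\begin{lem}\label{run-lem}
  Given a run, put $f := \bigcup_\alpha f_\alpha$ and $N := \bigcup_\alpha N_\alpha$. Assume that $f$ is elementary.
  \begin{enumerate}
  \item There is a club $C \subseteq \kappa^+$ such that, for $\alpha \in C$, $N_\alpha$ is free over $X_\alpha$ with respect to $f$.
  \item Suppose that for every $\alpha \in C$, every chart $e : N_\alpha \to E(X_\alpha+J)$, and every $d \in E(X_\alpha+J)$, there is $c \in N$ such that $e \cup \{(c,d)\} \cup f^{-1}$ is elementary. Then $f^{-1}$ extends to an isomorphism $N \cong E(X+\kappa^+)$.
  \end{enumerate}
\end{lem}
\begin{proof}
  Since $\kappa^+$ is small, there is a chart $e : N \to E(X+J)$ over $X$. For a club of $\alpha$ we have $e[N_\alpha] \subseteq E(X_\alpha+J)$. This proves (1).

  For (2), list $E(X+\kappa^+)$ as $\seq{d_i : i<\kappa^+}$, with each element repeated unboundedly often. We build a strictly increasing continuous sequence of $\alpha_i \in C$, and an increasing continuous sequence of charts
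  \[ e_i : N_{\alpha_i} \to E(X_{\alpha_i} + \kappa\cdot(1+i)). \]
  Start with any chart. At limits, the union is an embedding extending $f_{\alpha_i}^{-1}$, hence a chart. Given $e_i$, if $d_i$ lies in its codomain, use the hypothesis to add a pair $(c,d_i)$ to it. Choose $\alpha_{i+1}$ so that $N_{\alpha_{i+1}}$ contains the domain of the resulting map. That map is a chart over $X_{\alpha_{i+1}}$, and it extends to $e_{i+1}$ by Lemma \ref{chart-lem}(1). The union of the $e_i$ is the required isomorphism.
\end{proof}

The following is the central result of the paper.

\begin{thm}[Continuity]\label{cont-thm}
  Let $\Pi$ be a pattern and let $\delta < \theta^{+\omega}$ be a limit ordinal. If $g : \partial \Pi[\delta] \to \mon$ is elementary on $\partial \Pi[\xi]$ for every $\xi<\delta$, then $g$ is elementary.
\end{thm}
\begin{proof}
  We use induction on the length of $\Pi$, for all $\delta$ at once. For length $1$, $g$ is the union of a chain of embeddings, hence an embedding.

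  Let $\Pi$ have length $n+1$ and put $Y := Y_n$. Omitting $Y$ leaves a pattern of length $n$. \emph{For the rest of the proof, $\partial$ refers to this shorter pattern.} Thus $g$ has domain $E(Y[\delta]) \cup \partial\Pi[\delta]$, and by induction it is elementary on $\partial\Pi[\delta]$.

  Let $\kappa := |\delta|+\theta$ and $\gamma_\alpha := (\delta+1)\cdot\alpha$. We build a run for the shorter pattern. Call a step $f'$ at a limit ordinal $\beta$ \emph{almost free} if some chart $e$ of $N_\beta$ over $X_\beta$ has the following property:
  \begin{quote}
    $(e \rest N_\alpha) \cup (f' \rest \partial(X_\alpha \cup u))^{-1}$ is elementary for all $\alpha<\beta$ and all finite $u \subseteq X_{\beta+1}$.
  \end{quote}
  By Lemma \ref{chart-lem}(2), every chart of $N_\beta$ over $X_\beta$ then has this property.

  Start with any $(f_0,N_0)$. If $\beta$ is a limit and some step at $\beta$ is almost free but not free, let $f_{\beta+1}$ be such a step. Otherwise let $f_{\beta+1}$ be a free step. Let $N_{\beta+1}$ realize all types over some model containing $N_\beta$ and the range of $f_{\beta+1}$. By the induction hypothesis, the unions at limit stages are elementary, and so is $f = f_{\kappa^+} := \bigcup_\alpha f_\alpha$. Let $N$ and $C$ be as in Lemma \ref{run-lem}.

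  \underline{Claim 1}: $f^{-1}$ extends to an isomorphism $j : N \cong E(X+\kappa^+)$.

  \underline{Proof of Claim 1}: We check the hypothesis of Lemma \ref{run-lem}(2). Let $\alpha$, $e$, and $d$ be as there. Since $\alpha \in C$, the map $e \cup f^{-1}$ is elementary. By the choice of $N_{\alpha+1}$, it contains some $c$ such that $e^+ \cup f_{\alpha+1}^{-1}$ is elementary, where $e^+ := e \cup \{(c,d)\}$. We show by induction on $\beta \in (\alpha,\kappa^+]$ that $e^+ \cup f_\beta^{-1}$ is elementary. The limit case is Lemma \ref{chart-lem}(3).

  Assume the statement for $\beta$. Then $e^+$ is a chart over $X_\beta$, so it extends to a chart $e'$ of $N_\beta$ over $X_\beta$. If $f_{\beta+1}$ is a free step, then $e' \cup f_{\beta+1}^{-1}$ is elementary and we are done. Otherwise $\beta$ is a limit, so $\alpha+1<\beta$, and the step is almost free. Applying this to $e' \rest N_{\alpha+1}$ shows that $e^+$ is a chart over $X_\alpha \cup u$ for every finite $u \subseteq X_{\beta+1}$. Lemma \ref{chart-lem}(3) applies again. $\dagger_{\text{Claim 1}}$

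  Shrink $C$ so that $j[N_\alpha] = E(X_\alpha+\alpha)$ for all $\alpha \in C$. Let $\beta \in C$ be the supremum of the first $\delta$ elements of $C$. The step $f_{\beta+1}$ is free. By the construction of the run, it follows that \emph{every almost free step at $\beta$ is free}. We now turn $g$ into such a step.

  \underline{Claim 2}: There are an order embedding $\sigma : \Pi[\delta] \to X_{\beta+1}$ and a weakly increasing map $\rho : X_{\beta+1}+\beta \to \Pi[\delta]$, with $\rho \circ \sigma = \id$, such that:
  \begin{enumerate}
  \item[(a)] For $i<n$, $\sigma$ maps $Y_i[\delta]$ into $Y_i[\gamma_{\beta+1}]$, and $\rho$ maps $Y_i[\gamma_{\beta+1}]$ into $Y_i[\delta]$.
  \item[(b)] $\sigma$ maps $Y[\delta]$ into $X_\beta$, and $\rho$ maps $X_\beta+\beta$ into $Y[\delta]$.
  \item[(c)] For $\alpha<\beta$ and finite $u \subseteq X_{\beta+1}$, $\rho$ maps $(X_\alpha \cup u)+\beta$ into $\Pi[\xi]$ for some $\xi<\delta$.
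  \end{enumerate}

  \underline{Proof of Claim 2}: Fix a strictly increasing cofinal $s : \delta \to \gamma_\beta$. For $\zeta<\gamma_\beta$, let $t(\zeta)$ be the least $\xi$ with $\zeta \le s(\xi)$.

  For $p \in Y$, put $\sigma(p,\xi) := (p,s(\xi))$ and $\sigma(p,\infty) := (p,\infty)$. Put $\rho(p,\zeta) := (p,t(\zeta))$ if $\zeta<\gamma_\beta$, and $\rho(p,\zeta) := (p,\infty)$ otherwise.

  For $p \notin Y$, let $\sigma$ map $\{p\}[\delta]$ isomorphically onto $\{p\} \times [\gamma_\beta,\gamma_{\beta+1})$, and let $\rho$ be its inverse there. Put $\rho(p,\zeta) := (p^-,\infty)$ for $\zeta<\gamma_\beta$, and $\rho(p,\infty) := (p^+,0)$.

  Finally, let $\rho$ send the summand $\beta$ to the last point of $\Pi[\delta]$. Clauses (a) and (b) hold because $p^-$, $p^+$, and the last point of $\Pi$ lie in all of $Y_0,\dots,Y_n$. Clause (c) holds because $t$ is bounded on each $\gamma_\alpha$ with $\alpha<\beta$. $\dagger_{\text{Claim 2}}$

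  Identify $\Pi[\delta]$ with its image under $\sigma$. Theorem \ref{E-thm}(1), applied to $\rho$, gives $\iota : E(X_{\beta+1}+\beta) \to E(\Pi[\delta])^S$. Let $G$ be a model containing the range of $g$. As $g$ commutes with the transition maps, $g^S$ is defined. By (a) and (b), the composite $g^S \circ \iota$ restricts to a map
  \[ g^+ : E(X_\beta+\beta) \cup \partial X_{\beta+1} \to G^S \]
  which extends $g$.

  Since $g$ is elementary on $\partial\Pi[\delta]$, the map $g^+$ is elementary on $\partial X_{\beta+1}$. By (c), it is also elementary on $E(X_\alpha+\beta) \cup \partial(X_\alpha \cup u)$ for all $\alpha<\beta$ and all finite $u \subseteq X_{\beta+1}$. In particular, its restriction to $E(X_\beta+\beta)$ is the union of a chain of embeddings. We can thus embed $G^S$ into $\mon$ so that $g^+$ agrees with $j^{-1}$ on $E(X_\beta+\beta)$.

  Now $g^+ \rest \partial X_{\beta+1}$ is a step at $\beta$, and the chart $j \rest N_\beta$ shows that it is almost free. It is therefore free. By Lemma \ref{chart-lem}(2), $j \rest N_\beta$ witnesses this, which says that $g^+$ is elementary. Hence so is $g$.
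\end{proof}

\begin{defin}
  A pair of sets $A \subseteq B$ is \emph{isolated} if there is an ample model $P \supseteq A$ of size $\theta$ with the following property: whenever $k : P \to \mon$ and $f : B \to \mon$ are elementary and agree on $A$, the union $k \cup f$ is elementary.
\end{defin}

Here $P$ is taken in some extension of a model containing $B$. Isolation is preserved by elementary maps and by shrinking $B$.

\begin{cor}\label{isol-cor}
  For every pattern $\Pi$ there is an ordinal $\gamma \in [\theta,\theta^+)$ such that $\partial\Pi[\gamma] \subseteq \partial\Pi[\gamma+\theta]$ is isolated.
\end{cor}
\begin{proof}
  Build a run with $\kappa := \theta$, $\gamma_\alpha := \theta\cdot(1+\alpha)$, and every $N_\alpha$ ample. Take a step that is not free whenever there is one. By Theorem \ref{cont-thm}, all unions of the maps $f_\alpha$ are elementary. By Lemma \ref{run-lem}(1), some step $f_{\beta+1}$ is free, and so all steps at $\beta$ are free.

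  Let $\gamma := \gamma_\beta$, let $e$ be a chart of $N_\beta$ over $X_\beta$, and let $P := e[N_\beta]$. Given $k$ and $f$ as in the definition, compose them with an automorphism of $\mon$ so that $k = e^{-1}$. Then $f$ is a step at $\beta$, hence free. So $k \cup f$ is elementary.
\end{proof}

\begin{defin}
  Let $Q$ be a model of size $\theta$ and let $A \subseteq Q \cap B$. We say that $B$ is \emph{drawn from $A$ over $Q$} if there are a small shift $S$ and a map $r : B \to A^S$ such that $\id_Q \cup r$ is an elementary map into $Q^S$.
\end{defin}

This plays the role of finite satisfiability, and it too is preserved by shrinking $B$. Over isolated pairs it has the extension and uniqueness properties:

\begin{lem}\label{key-lem}
  Let $A \subseteq B^\ast$ be isolated, and let $Q \supseteq A$ be a model of size $\theta$.
  \begin{enumerate}
  \item Let $G \le \mon$ have any size and let $f_0 : A \to G$ be elementary. Then $f_0$ extends to an embedding $k : Q \to \mon$ with the following property. Suppose that $A \subseteq B \subseteq B^\ast$, that $S$ is a small shift, and that $f : B \to G$ and $r : B \to A^S$ are elementary extensions of $f_0$ and $\id_A$. Then $k \cup (f \circ r^{-1})$ is elementary from $Q^S$ to $\mon$.
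  \item Let $A \subseteq B \subseteq B^\ast$, and let $g : Q \to \mon$ and $f : B \to \mon$ be elementary maps agreeing on $A$. If $B$ is drawn from $A$ over $Q$, and $f[B]$ is drawn from $f[A]$ over $g[Q]$, then $g \cup f$ is elementary.
  \end{enumerate}
\end{lem}
\begin{proof}
  For (1), let $P$ witness isolation, and let $D \supseteq P \cup Q$ be a model of size $\theta$. Extend $f_0$ to $k_0 : P \to \mon$, and enlarge $G$ to contain the range of $k_0$. Let $k^\ast : D \to \mon$ be given by Lemma \ref{gen-lem}, and put $k := k^\ast \rest Q$. Given $f$ and $r$, isolation shows that both $k_0 \cup f$ and $\id_P \cup r$ are elementary. Hence $\varphi := k_0 \cup (f \circ r^{-1})$ is elementary on a subset of $P^S$. So $k^\ast \cup \varphi$ is elementary.

  For (2), assume $Q \cup B \subseteq \mon$, and let $r : B \to A^S$ witness the first drawing. Pulling the second back along $g$ gives an elementary $r' : B \to A^{S'}$ over $A$ such that $g \cup (f \circ r'^{-1})$ is elementary. Apply (1) with $f_0 = \id_A$ and $G \supseteq B$. Both $k \cup r^{-1}$ and $k \cup r'^{-1}$ are then elementary. Writing $\equiv$ for equality of types of the corresponding enumerations, we get
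  \[ (Q,B) \equiv (Q,r[B]) \equiv (k[Q],B) \equiv (Q,r'[B]) \equiv (g[Q],f[B]). \qedhere \]
\end{proof}

\section{Systems and saturation}\label{system-sec}

Call a model $M$ \emph{limit over} a set $A$ if $M = \bigcup_{l<\omega} M_l$, where each $M_l$ has size $\theta$, $A \subseteq M_0$, and $M_{l+1}$ is universal over $M_l$. By back and forth, if $M$ is limit over $A$ and $M'$ is limit over $A'$, then each elementary bijection $A \to A'$ extends to an isomorphism $M \cong M'$. By Corollary \ref{univ-cor}, $E(I')$ is limit over $E(I)$ whenever $I \subseteq I'$ and $|I'| = |I' \setminus I| = \theta$.

\begin{defin}
  Let $X$ be a linear order with subsets $Y_0,\dots,Y_{n-1}$. For $s \subseteq n$ put $Y_s := \bigcap_{i \in s} Y_i$, with $Y_\emptyset := X$. These data form an \emph{$n$-cube} if:
  \begin{enumerate}
  \item Each of the $2^n$ Boolean atoms determined by the $Y_i$ has size $\theta$.
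  \item For $i<n$ and $s \subseteq n \setminus \{i\}$, some retraction $Y_s \to Y_s \cap Y_i$ maps $Y_s \cap Y_j$ into $Y_j$ for all $j<i$.
  \end{enumerate}
  A \emph{boundary isomorphism} between two $n$-cubes is a family of isomorphisms $E(Y_s) \cong E(Y'_s)$, for $\emptyset \ne s \subseteq n$, commuting with the inclusions.
\end{defin}

Omitting the last subset of a cube leaves a cube. Each $Y_s$ is also a cube, with the subsets $Y_s \cap Y_i$ for $i \notin s$.

\begin{lem}\label{cube-lem} \
  \begin{enumerate}
  \item The union of a boundary isomorphism between $n$-cubes is elementary. Hence it extends to an isomorphism $E(X) \cong E(X')$.
  \item In an $(n+1)$-cube with $n \ge 1$, take boundaries with respect to $Y_0,\dots,Y_{n-1}$. Then $\partial Y_n \subseteq \partial X$ is isolated, and $\partial X$ is drawn from $\partial Y_n$ over $E(Y_n)$.
  \end{enumerate}
\end{lem}
\begin{proof}
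  The second sentence of (1) follows from the first, since $E(X)$ is limit over its boundary. Part (1) is clear for $n \le 1$. Assume it in all dimensions up to $n \ge 1$. We prove (2) for $n$. Lemma \ref{key-lem}(2) then gives (1) for $n+1$.

  The drawing comes from Theorem \ref{E-thm}(1). For isolation, note that any two $(n+1)$-cubes admit a boundary isomorphism: define it on $E(Y_s)$ by downward induction on $|s|$, using (1). Applying (1) once more, to the first $n$ subsets, gives an elementary map of $\partial X$ onto $\partial X'$ that takes $\partial Y_n$ onto $\partial Y'_n$. So it suffices to find one $(n+1)$-cube whose pair is isolated.

  Take a pattern $\Pi$ of length $n$ in which all $2^n$ atoms are nonempty, and take $\gamma$ from Corollary \ref{isol-cor}. Consider $\Pi[\gamma+\theta]$ with its $n$ distinguished subsets, followed by $\Pi[\gamma]$. This is an $(n+1)$-cube. For $i=n$, retract by rounding up. For $i<n$, send each point $(p,\zeta)$ that must be moved to $(p^-,\infty)$.
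\end{proof}

We now fix a reference system. Let $\seq{t_\xi : \xi<\theta}$ enumerate the finite subsets of $\theta$. For $v \subseteq \theta$ put
\[ L_v := \{(\xi,\zeta) \in \theta \times \theta : \zeta = 0 \text{ or } t_\xi \subseteq v\}, \qquad V_v := E(L_v), \]
and regard $V_\theta$ as a submodel of $\mon$. For finite $v$, let
\[ A_v := \bigcup_{w \subsetneq v} V_w, \qquad B_v := \bigcup_{i \in v} V_{\theta \setminus \{i\}}. \]
Then $V_v$ is limit over $A_v$. If $v \ne \emptyset$, the order $L_\theta$ with the subsets $L_{\theta \setminus \{i\}}$ for $i \in v$, followed by $L_v$, is a cube. Its retractions send $(\xi,\zeta)$ to $(\xi,0)$ when necessary. Lemma \ref{cube-lem}(2) gives:
\begin{equation}\label{ref-eq}
  A_v \subseteq B_v \text{ is isolated, and } B_v \text{ is drawn from } A_v \text{ over } V_v. \tag{$\ast$}
\end{equation}

\begin{defin}
  Let $\D$ be a family of finite sets, closed under subsets. A \emph{diagram on $\D$} is a family $\seq{M_u : u \in \D}$ of submodels of $\mon$ of size $\theta$, with $M_u \le M_w$ for $u \subseteq w$. An \emph{isomorphism} of diagrams is a family of isomorphisms $M_u \cong M'_u$ commuting with the inclusions. It is \emph{elementary} if its union is.

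  For an injection $\pi : \bigcup\D \to \theta$, let $V^\pi := \seq{V_{\pi[u]} : u \in \D}$. A diagram is a \emph{system} if each of its restrictions to a finite family admits an elementary isomorphism with some $V^\pi$.
\end{defin}

All index families are understood to be closed under subsets.

\begin{lem}\label{system-lem} \
  \begin{enumerate}
  \item Every isomorphism between systems on a finite family is elementary.
  \item Given two systems on $\D$, every isomorphism between their restrictions to $\D_0 \subseteq \D$ extends to $\D$.
  \item Every system on $\D$ extends to a system on any $\D' \supseteq \D$.
  \end{enumerate}
\end{lem}
\begin{proof}
  For (1), it suffices to treat $V^\pi$ and $V^{\pi'}$. Use induction on the size of the family. Let $u$ be a maximal member; the case $u = \emptyset$ is trivial. Put $v := \pi[u]$, and let $B$ be the union of the other members of $V^\pi$. Then $A_v \subseteq B \subseteq B_v$, and the isomorphism is elementary on $B$ by induction. Apply Lemma \ref{key-lem}(2), using \eqref{ref-eq} on both sides.

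  For (2), define the map on $M_u$, for $u \notin \D_0$, by induction on $|u|$. By (1), the map already given on $\bigcup_{w \subsetneq u} M_w$ is elementary. The models $M_u$ and $M'_u$ are limit over its domain and range, so it extends.

  For (3), being a system has finite character. So it suffices to add one set $u \notin \D$ whose proper subsets are in $\D$. If $u = \emptyset$, take $V_\emptyset$. Otherwise fix an injection $\pi_0 : u \to \theta$ with range $v$. By (1) and (2), fix an elementary isomorphism of diagrams $f_0 : A_v \to \bigcup_{w \subsetneq u} M_w$. Let $G$ contain all the models of the system. Apply Lemma \ref{key-lem}(1) to $A_v \subseteq B_v$ and $Q := V_v$. We obtain $k$, and we put $M_u := k[V_v]$.

  Let $\D_0 \subseteq \D$ be finite and contain the proper subsets of $u$. Extend $\pi_0$ to an injection $\pi : u \cup \bigcup\D_0 \to \theta$. By (2) and (1), extend $f_0$ to an elementary isomorphism $f$ from $\seq{V_{\pi[w]} : w \in \D_0}$ onto $\seq{M_w : w \in \D_0}$. No member of $\D_0$ contains $u$, so the domain $B$ of $f$ lies in $B_v$. Let $r$ draw $B$ from $A_v$ over $V_v$. Both $\id_{V_v} \cup r$ and $k \cup (f \circ r^{-1})$ are elementary. Hence so is $k \cup f$, as required.
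\end{proof}

For a diagram on all the finite subsets of a set $I$, and for $U \subseteq I$, let $M_U$ be the union of the $M_u$ with $u \subseteq U$. Call the diagram \emph{rich} if $M_{U \cup \{x\}}$ realizes all types over $M_U$ whenever $|U| = \theta$ and $x \in I \setminus U$.

For any linear order $I$, the models $E(u)$ form a rich diagram, by Theorem \ref{E-thm}(2). Every system on the finite subsets of $I$ is also rich. Indeed, by Lemma \ref{system-lem}(2), the pair $(M_U,M_{U \cup \{x\}})$ is isomorphic to $(V_{\theta \setminus \{0\}},V_\theta)$.

Say that $\Kh$ is \emph{tame at $\kappa$} if types over a saturated model of size $\kappa$ are determined by their restrictions to submodels of size $\theta$.

\begin{lem}\label{rich-lem}
  Let $\kappa>\theta$, and assume that $\Kh$ is tame at each $\nu \in (\theta,\kappa)$. Fix a rich diagram on the finite subsets of $I$, and let $U \subseteq I$.
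  \begin{enumerate}
  \item If $\theta<|U| \le \kappa$, then $M_U$ is saturated of size $|U|$.
  \item If $\theta \le |U|<\kappa$ and $x \in I \setminus U$, then $M_{U \cup \{x\}}$ realizes all types over $M_U$.
  \end{enumerate}
\end{lem}
\begin{proof}
  Use induction on $|U|$. The case $|U| = \theta$ is richness. For (1), a submodel of $M_U$ of size less than $|U|$ lies in some $M_{U'}$ with $U' \subseteq U$ and $\theta \le |U'|<|U|$. By induction, all types over it are realized in $M_U$. As there are no maximal models, this also shows that $M_U$ has size $|U|$.

  For (2), suppose that $M_{U \cup \{x\}}$ omits a type $p$ over $M_U$. By (1) and tameness, each $c \in M_{U \cup \{x\}}$ fails to realize $p \rest M_{U_c}$ for some $U_c \subseteq U$ of size $\theta$. Closing off in $\omega$ steps, find $U' \subseteq U$ of size $\theta$ such that $U_c \subseteq U'$ for all $c \in M_{U' \cup \{x\}}$. Then $M_{U' \cup \{x\}}$ omits $p \rest M_{U'}$, contrary to richness.
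\end{proof}

\begin{thm}\label{tame-thm}
  $\Kh$ is tame at every $\kappa>\theta$.
\end{thm}
\begin{proof}
  Use induction on $\kappa$. Let $M \le \mon$ be saturated of size $\kappa$, and let $a$ and $b$ have the same type over each submodel of $M$ of size $\theta$. Call a pair $M' \le N$ of models of size $\theta$ \emph{good} if:
  \begin{itemize}
  \item $M' \le M$, $M'$ is limit over $\emptyset$, and $a,b \in N$.
  \item Every $M''$ of size $\theta$ with $M' \le M'' \le M$ is drawn from $M'$ over $N$.
  \end{itemize}

  \underline{Claim}: There is a good pair $M' \le D$ with $D$ limit over $M' \cup \{a,b\}$.

  \underline{Proof of Claim}: We first find a good pair $M' \le N$ with $N$ ample. Suppose there is none. Build increasing continuous chains $M'_\alpha \le M$ and $N_\alpha \supseteq M'_\alpha \cup \{a,b\}$, for $\alpha<\theta^+$, of models of size $\theta$. Take $N_\alpha$ ample and $M'_{\alpha+1}$ universal over $M'_\alpha$. When $\alpha$ has cofinality $\omega$, arrange that $M'_{\alpha+1}$ is not drawn from $M'_\alpha$ over $N_\alpha$.

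  Put $I_\alpha := \alpha \cup \{\infty\}$. Both $\bigcup_\alpha M'_\alpha$ and $E(I_{\theta^+})$ are saturated of size $\theta^+$, so we may identify them. By Corollary \ref{univ-cor}, $\bigcup_\alpha N_\alpha$ embeds over this model into $E(I_{\theta^+}+J)$, where $J := \theta^+$. Under these identifications, there is $\alpha$ of cofinality $\omega$ with $M'_\alpha = E(I_\alpha)$ and $N_\alpha \le E(I_\alpha+J)$. Apply Theorem \ref{E-thm}(1) to the retraction $I_{\theta^+}+J \to I_\alpha+J$ that rounds up. It draws $M'_{\alpha+1}$ from $M'_\alpha$ over $N_\alpha$, a contradiction.

  So let $M' \le N$ be good with $N$ ample, and let $D_0$ be limit over $N$. Apply Lemma \ref{gen-lem} to $N \le D_0$, with $k = \id_N$ and $G \supseteq M \cup N$. Put $D := k^\ast[D_0]$. If $r$ draws $M''$ from $M'$ over $N$, then $k^\ast \cup r^{-1}$ is elementary. Hence $r$ also draws $M''$ from $M'$ over $D$. $\dagger_{\text{Claim}}$

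  By Lemma \ref{system-lem}(3), there is a system on the finite subsets of $\kappa$. Its union is saturated of size $\kappa$, by Lemma \ref{rich-lem} and the induction hypothesis. Moving it by an automorphism of $\mon$, we may assume that its union is $M$ and that $M_\emptyset = M'$.

  Add the model $M_{\{\kappa\}} := D$. The result is still a system. To see this, let $u \subseteq \kappa$ be finite, and let $\pi : u \cup \{\kappa\} \to \theta$ be injective. Let $f : V_{\pi[u]} \cong M_u$ come from an isomorphism of systems on the subsets of $u$. Extend $f \rest V_\emptyset$ to an isomorphism $g : V_{\{\pi(\kappa)\}} \cong D$. By \eqref{ref-eq}, the Claim, and Lemma \ref{key-lem}(2), $g \cup f$ is elementary.

  Extend this system to all the finite subsets of $\kappa+1$. Since $a$ and $b$ have the same type over $M'$, some automorphism of $D$ over $M'$ sends $a$ to $b$. Together with the identity on each $M_u$, $u \subseteq \kappa$, it extends to an automorphism of the whole system by Lemma \ref{system-lem}(2). Its union is an automorphism of the model $M_{\kappa+1}$ that fixes $M$ pointwise and sends $a$ to $b$. So $a$ and $b$ have the same type over $M$.
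\end{proof}

We now return to $\K$ and prove the first assertion of Theorem \ref{main-abstract}.

\begin{thm}\label{sat-thm}
  Under Hypothesis \ref{hyp}, there is an EM blueprint $\Psi$ for $\K$, of size at most $\LS(\K)$, such that $\EM_{\tau(\K)}(I,\Psi)$ is saturated for every linear order $I$ with $|I|>\LS(\K)$.
\end{thm}
\begin{proof}
  Put $M(I) := E(I)(\emptyset) = \EM_{\tau(\K)}(\theta + I \times \Lambda(\emptyset),\Phi)$. Since $0<|\Lambda(\emptyset)| \le \theta$, these are the EM models of a blueprint $\Psi$ of size at most $\theta$. Namely, add constants for the initial segment $\theta$, fix $z_0 \in \Lambda(\emptyset)$, and add a unary function $(i,z_0) \mapsto (i,z)$ for each $z \in \Lambda(\emptyset)$.

  Let $|I| \ge \theta$ and let $x$ be a new point. By Theorem \ref{tame-thm} and Lemma \ref{rich-lem}(2), $E(I \cup \{x\})$ realizes all $\Kh$-types over $E(I)$. Suppose that $M(I) \le_{\K} N$ and $a \in N$. The constant functor with value $M(I)$ embeds both into $E(I)$ and into the constant functor with value $N$. Amalgamating in $\Kh$, we get $G \ge E(I)$ and an embedding $N \to G(\emptyset)$ over $M(I)$.

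  The $\Kh$-type of the image of $a$ over $E(I)$ is realized in $E(I \cup \{x\})$. The realization lies in the same sort, that is, in $M(I \cup \{x\})$. Evaluating at $\emptyset$, it realizes the $\K$-type of $a$ over $M(I)$. Thus $M(I \cup \{x\})$ realizes all types over $M(I)$.

  Finally, if $|I|>\theta$, each submodel of $M(I)$ of size less than $|I|$ lies in some $M(I')$ with $I' \subsetneq I$ and $|I'| \ge \theta$. So $M(I)$ is saturated.
\end{proof}

\section{Applications}

\subsection{Solvability transfers}

\begin{cor}\label{solv-cor}
  Let $\K$ be an AEC with amalgamation and no maximal models. If $\K$ is solvable in some $\lambda \ge H^\ast$, then a single blueprint witnesses that $\K$ is solvable in every $\mu>\LS(\K)$.
\end{cor}
\begin{proof}
  Saturated models are universal, so the blueprint $\Psi$ of Theorem \ref{sat-thm} witnesses semisolvability in every $\mu>\LS(\K)$. Apply Fact \ref{vasey-fact}(1) with $\mu^+$ in place of $\lambda$. It shows that the saturated model of size $\mu$ is superlimit.
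\end{proof}

\subsection{Structure above the solvability cardinal}

The next result completes the proof of Theorem \ref{main-abstract}.

\begin{cor}\label{structure-cor}
  Let $\K$ be an AEC with amalgamation and no maximal models, solvable in some $\lambda \ge H^\ast$.
  \begin{enumerate}
  \item For every $\mu \ge \LS(\K)$, $\K$ is stable in $\mu$, is $\mu$-superstable, and has $\mu$-symmetry.
  \item For some $\chi<H_1$, $\K$ is $\chi$-weakly tame: types over saturated models of any size are determined by their restrictions to submodels of size at most $\chi$.
  \end{enumerate}
\end{cor}
\begin{proof}
  By Corollary \ref{solv-cor}, Fact \ref{vasey-fact} applies at arbitrarily large cardinals. This gives (1). For (2), some one $\chi<H_1$ serves in Fact \ref{vasey-fact}(4) at unboundedly many of them.
\end{proof}

\subsection{Categoricity transfers}

We use two theorems of Shelah from \cite{sh394}; see \cite{vas-down} for these formulations. The first is his omitting type theorem, applied to $\K_{\ge\chi}$.

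\begin{fact}\label{shelah-fact}
  Let $\K$ be an AEC with amalgamation, joint embedding, and no maximal models.
  \begin{enumerate}
  \item Let $M_0 \le_{\K} M$, let $\LS(\K) \le \chi \le \|M_0\|$, and let $p$ be a type over $M_0$. Suppose that each element of $M$ fails to realize the restriction of $p$ to some submodel of size $\chi$. If $\|M\| \ge \beth_{(2^\chi)^+}(\|M_0\|)$, then in every cardinal above $\chi$ there is a model that is not $\chi^+$-saturated.
  \item If $\K$ is categorical in a successor $\lambda' \ge \beth_{H_1}$, then it is categorical in every $\mu \in [\beth_{H_1},\lambda']$.
  \end{enumerate}
\end{fact}

\begin{cor}\label{class-cor}
  Let $\K$ be an AEC with amalgamation, categorical in some $\lambda \ge H^\ast$. If $\delta$ is a nonzero ordinal divisible by $H_1$, then $\K$ is categorical in $\beth_\delta$, and its model of that size is saturated.
\end{cor}
\begin{proof}
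  Amalgamation partitions $\K$ into AECs with joint embedding. The one containing the model of size $\lambda$ has arbitrarily large models, hence no maximal models. The others have no model of size $\lambda$, hence none of size $H_1$. So we may assume that $\K$ has joint embedding and no maximal models. Take $\chi \ge \LS(\K)$ as in Corollary \ref{structure-cor}(2).

  Suppose that $M$ has size $\beth_\delta$ and is not saturated. Let $\nu \ge \chi$ be least such that $M$ is not $\nu^+$-saturated. Then $\nu<\beth_\delta$, and $M$ omits a type $p$ over some $M_0 \le_{\K} M$ of size $\nu$.

  If $\nu>\chi$, then $M$ is $\nu$-saturated and we may take $M_0$ saturated. Indeed, let $\nu' \in (\chi,\nu]$ be a successor. By stability, the saturated submodels of $M$ of size $\nu'$ are cofinal among its subsets of that size. The $\nu'$-saturated models are closed under unions of chains, hence under directed unions. So every subset of $M$ of size $\nu$ lies in a $\nu'$-saturated submodel of size $\nu$. If $\nu$ is a limit, repeat this along a cofinal sequence of $\nu'$. Then replace $p$ by any extension to the saturated model obtained.

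  Now each element of $M$ fails to realize some restriction of $p$ of size $\chi$. This is trivial if $\nu=\chi$, and it follows from weak tameness otherwise. Since $(2^\chi)^+<H_1$, we have $\beth_\delta \ge \beth_{(2^\chi)^+}(\nu)$. Fact \ref{shelah-fact}(1) gives a model of size $\lambda$ that is not saturated, contradicting Fact \ref{vasey-fact}(3) and categoricity.
\end{proof}

Our last result, which contains Corollary \ref{categ-abstract}, relies on the following theorem from the preprint \cite{oai}.

\begin{fact}\label{oai-fact}
  An AEC that is categorical in unboundedly many cardinals is categorical in all sufficiently large cardinals.
\end{fact}

\begin{cor}\label{categ-cor}
  Let $\K$ be an AEC with amalgamation, categorical in some $\lambda \ge H^\ast$. Then $\K$ is categorical in every $\mu \ge \beth_{H_1}$, every model of size at least $\beth_{H_1}$ is saturated, and $\K$ is $\beth_{H_1}$-tame.
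\end{cor}
\begin{proof}
  As before, we may assume joint embedding and no maximal models. By Corollary \ref{class-cor} and Fact \ref{oai-fact}, $\K$ is categorical in all large enough successors. By Fact \ref{shelah-fact}(2), it is categorical in every $\mu \ge \beth_{H_1}$. By Theorem \ref{sat-thm}, the models of these sizes are saturated. Corollary \ref{structure-cor}(2) therefore applies to all types over them.
\end{proof}

\end{document}
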